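\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{question}[proposition]{Question}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\scA}{\mathcal{A}}
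\newcommand{\scE}{\mathcal{E}}
\newcommand{\scH}{\mathcal{H}}
\newcommand{\scL}{\mathcal{L}}
\newcommand{\scO}{\mathcal{O}}
\newcommand{\scP}{\mathcal{P}}
\newcommand{\scU}{\mathcal{U}}
\newcommand{\scV}{\mathcal{V}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[Slopes of direct images and the $\chi$-volume]{Sectional capacity, slopes of direct images and the $\chi$-volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $\chi$-volume, or logarithmic sectional capacity, of a hermitian line bundle on an arithmetic variety measures the growth of the Euler characteristics of its lattices of sections. For a fibration, it measures the growth of the degrees of direct images. It is defined as a limit superior, and the usual proof of convergence needs a linear lower bound on the smallest slope, which holds when the section ring of the generic fibre is finitely generated.

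We prove that the limit exists for every line bundle on a normal arithmetic variety or a normal complex projective fibration. It is given by the integral formula of Boucksom-Chen, and is continuous on the cone of line bundles which are big on the generic fibre. More precisely, we prove convergence at the scale determined by the Iitaka dimension. We also show that the linear lower bound is false in general, and that the Harder-Narasimhan filtration of a polarised fibration need not be finitely generated. This answers two questions of Finski.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A line bundle of degree $i>0$ on an elliptic curve has an $i$-dimensional space of sections. When the line bundle moves in a one-parameter family, these spaces form a vector bundle, whose degree is computed by Riemann-Roch. Twisting a constant family by the $j^{\mathrm{th}}$ power of the Poincar\'e bundle, for example, gives a vector bundle of rank $i$ and degree $-j^2$. Thus very few sections can carry a very large degree.

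In higher dimensions one studies the powers of a line bundle $\scL$ on the total space of a fibration $\pi: \X \to B$. There are two basic invariants, the rank and the degree of $\pi_*(k\scL)$. When $\scL$ is relatively ample, both are eventually polynomial in $k$. Without positivity, the rank is still well understood: divided by the appropriate power of $k$ it converges, and the resulting \emph{volume} is a continuous function of the line bundle \cite{lazarsfeld, kaveh-khovanskii}. The degree is more delicate. The volume is studied by discarding a small proportion of the sections, and the example above suggests that these may account for a definite proportion of the degree.

The same problem arises in Arakelov geometry. Here $B = \Spec\Z$, and the degree is the Euler characteristic of the lattice of sections with its supremum norm. Its growth rate is the logarithmic form of Chinburg's \emph{sectional capacity} \cite{chinburg}, and is now usually called the \emph{$\chi$-volume}. For line bundles which are ample on the generic fibre, the existence of the limit is a theorem of Rumely-Lau-Varley \cite{RLV}.

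The goal of the present work is to remove all positivity hypotheses. In both the arithmetic and the geometric setting, we do the following:

\begin{enumerate}[(i)]
\item We prove that for any line bundle of non-negative Iitaka dimension, the normalised degrees converge to the mean of the limiting distribution of slopes.
\item We deduce that the $\chi$-volume of any line bundle exists as a limit, and prove that it is continuous on the big cone.
\item We show that the smallest slope can decay quadratically in $k$, so that the usual approach to these statements cannot be extended to big line bundles.
\end{enumerate}

\subsection{The distribution of slopes}\label{sec:setup} We treat two cases together.

In the \emph{arithmetic case}, $B = \Spec \Z$ and $K = \Q$. We take $\X$ to be a normal integral scheme, flat and projective over $B$; this includes models of varieties over any number field. All line bundles on $\X$ carry continuous hermitian metrics, invariant under conjugation.

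In the \emph{geometric case}, $B$ is a smooth complex projective variety of dimension $n \geq 1$ with an ample class $A$, and $K = \C(B)$. We take $\X$ to be a normal projective variety with a surjective morphism to $B$.

In either case let $X$ be the generic fibre of $\pi: \X \to B$, of dimension $d \geq 1$. For a line bundle $\scL$ on $\X$ with restriction $L$ to $X$, set
$$V_k = H^0(X,kL), \qquad N_k = \dim_K V_k.$$
The space $V_k$ has a \emph{degree} $\deg V_k$ and \emph{slopes} $\mu_1(V_k) \geq \hdots \geq \mu_{N_k}(V_k)$. Geometrically, these are the degree and the Harder-Narasimhan slopes of $\pi_*(k\scL)$. Arithmetically, they are the Euler characteristic and minus the logarithms of the successive minima of $H^0(\X,k\scL)$. The definitions are recalled in Section \ref{sec:degrees}.

Suppose $L$ has Iitaka dimension $\kappa \geq 0$, and let $k$ run through the large multiples of the \emph{exponent} $e = \gcd\{k>0 : V_k \neq 0\}$. The measures
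$$\eta_k = \frac{1}{N_k}\sum_{i=1}^{N_k} \delta_{\mu_i(V_k)/k}$$
converge weakly to a probability measure $\eta$ on $\R$. This is due to Chen \cite{chen-polygons, chen-fujita} and Boucksom-Chen \cite{boucksom-chen} for big line bundles, with extensions by Chen-Moriwaki \cite{chen-moriwaki} and, for fibrations and arbitrary $\kappa$, by Finski \cite{finski-slopes}. The supports of the $\eta_k$ are bounded above, so
\begin{equation}\label{eq:easy}\limsup_{k\to\infty} \frac{\deg V_k}{kN_k} \leq \int_{\R} t\,d\eta(t).\end{equation}
Weak convergence does not exclude that part of the first moment is lost at $-\infty$. Our main result states that this never happens.

\begin{theorem}\label{thm:main} Suppose $\kappa \geq 0$. Then $\eta$ has finite first moment, and
$$\lim_{k \to \infty} \frac{\deg V_k}{kN_k} = \int_{\R} t\,d\eta(t).$$
In particular $\deg V_k/k^{\kappa+1}$ has a finite limit along the multiples of $e$.
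\end{theorem}

Varying the polarisation of the base gives an analogue, for arbitrary line bundles, of the leading term of the Knudsen-Mumford expansion.

\begin{corollary}\label{cor:classes} In the geometric case, the classes $c_1(\pi_*(k\scL))/k^{\kappa+1}$ converge in $N^1(B)_{\R}$ along the multiples of $e$.
\end{corollary}

The proof of Theorem \ref{thm:main} approximates the section ring from the outside. We find a single section $s$ with the following property: for every $\epsilon>0$, multiplication by roughly $s^{\epsilon k}$ moves \emph{all} of $V_k$ into a finitely generated subring. Its image then lies in a space whose slopes are bounded below linearly in $k$. There it has small codimension and is defined by equations of controlled height, so Siegel's lemma bounds its degree from below. The constant in the linear bound may blow up as $\epsilon \to 0$, but it does not enter the final estimate.

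\subsection{The $\chi$-volume} The $\chi$-volume of $\scL$ is defined by
$$\vol_{\chi}(\scL) = \limsup_{k \to \infty} \frac{\deg V_k}{k^{d+1}/(d+1)!}.$$
We also write $\vol(L) = \lim d!N_k/k^d$. Given line bundles $\scL_1,\hdots,\scL_r$ and a vector $a = (a_1,\hdots,a_r)$, we set $\scL_a = \sum a_i\scL_i$ and $L_a = \sum a_i L_i$.

\begin{theorem}\label{thm:volume} In both the arithmetic and the geometric case, the following hold.
\begin{enumerate}[(i)]
\item For every $\scL$, the limit superior defining $\vol_{\chi}(\scL)$ is a finite limit. It vanishes unless $L$ is big, in which case
$$\vol_{\chi}(\scL) = (d+1)\vol(L)\int_{\R} t\,d\eta(t).$$
In particular $\vol_{\chi}$ is homogeneous of degree $d+1$.
\item The function $a \mapsto \vol_{\chi}(\scL_a)$ extends to a continuous homogeneous function on the cone $\{a \in \R^r : L_a \textrm{ is big}\}$. In the geometric case this function is locally Lipschitz.
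\end{enumerate}
\end{theorem}

When $L$ is big and $X$ is geometrically integral, $\eta$ is the law of the concave transform on the Okounkov body of $L$ \cite{boucksom-chen}. Thus $(i)$ states that $\vol_{\chi}(\scL)/(d+1)!$ is always the integral of the concave transform. The cone in $(ii)$ cannot be replaced by its closure; see Remark \ref{rmk:boundary}.

For the arithmetic volume, which only sees the positive slopes, existence of the limit is due to Chen and Yuan \cite{chen-fujita, yuan-volumes}, and continuity to Moriwaki \cite{moriwaki}. For the $\chi$-volume, the formula in $(i)$ follows from weak convergence provided the smallest slope satisfies
\begin{equation}\label{eq:linear} \mu_{\min}(V_k) \geq -Ck.\end{equation}
This holds when the section ring of $L$ is finitely generated, and is how Boucksom-Chen recover the existence of the sectional capacity in the ample case \cite{boucksom-chen}. Luo proves continuity near ample line bundles, over general adelic curves \cite{luo}. Earlier, Ikoma approached continuity through a linear bound on the successive minima \cite{ikoma}. The examples below show that neither \eqref{eq:linear} nor continuity holds for arbitrary hermitian line bundles, so that approach requires a further hypothesis on $L$.

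\subsection{The smallest slope} Finski states the expectation that \eqref{eq:linear} holds for every line bundle on a fibration \cite[Section 1]{finski-slopes}. He also records as open the question of whether the Harder-Narasimhan filtration of $\bigoplus_k V_k$ is finitely generated when $\scL$ is relatively ample \cite[Section 1]{finski-wzw}. The answer to both is negative.

\begin{theorem}\label{thm:examples} There exist:
\begin{enumerate}[(i)]
\item a smooth fibration over an elliptic curve, and a line bundle which is nef and big on every fibre, such that $\mu_{\min}(V_k) = -(k-1)^2$ and $\int t^2 d\eta = \infty$;
\item an arithmetic variety and a hermitian line bundle with $L$ nef and big, such that $\mu_{\min}(V_k) \leq -ck^2$ for some $c>0$ and all $k \gg 0$;
\item a smooth fibration over an elliptic curve, and a relatively ample line bundle, whose Harder-Narasimhan filtration is not finitely generated.
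\end{enumerate}
\end{theorem}

\subsection{Outlook} We work in characteristic zero, and with norms which come from a model at the finite places. It is natural to expect Theorem \ref{thm:main} to hold over any proper adelic curve in the sense of \cite{chen-moriwaki}, but we do not prove this.

Our argument gives no rate of decay for $\eta$. In the example of Theorem \ref{thm:examples} $(i)$, the finite moments are exactly those of order less than two.

\begin{question} Does $\eta$ always have a finite moment of some order greater than one? \end{question}

\subsubsection*{Outline} Section \ref{sec:degrees} contains the definitions, together with an estimate for the change in degree under division by a section. The examples are constructed in Section \ref{sec:examples}. In Section \ref{sec:generation} we prove the required property of section rings, and in Section \ref{sec:existence} we prove Theorems \ref{thm:main} and \ref{thm:volume}.

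\subsection*{Notation} Line bundles are written additively, and projective bundles parametrise quotients. For $a \in \R^r$ we set $|a| = \sum |a_i|$. The constants $C$ and $C_{\delta}$ may change from line to line.

\section{Degrees, slopes and heights}\label{sec:degrees}

\subsection{Lattices} The following terminology allows us to treat the two cases at once.

\begin{definition} In the arithmetic case, a \emph{lattice} is a finitely generated free abelian group $\scV$ with a norm on $\scV \otimes \R$. We set $V = \scV \otimes \Q$. The \emph{degree} $\deg V$ is the logarithm of the volume of the unit ball, for the Haar measure giving $\scV$ covolume one. For $t \in \R$, we let $F^tV$ be the span of the vectors of $\scV$ of norm at most $e^{-t}$.

In the geometric case, a \emph{lattice} is a torsion-free coherent sheaf $\scV$ on $B$, with generic fibre $V$. We set $\deg V = c_1(\scV).A^{n-1}$. We let $F^tV$ be the generic fibre of the largest step of the Harder-Narasimhan filtration all of whose factors have slope at least $t$.

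In both cases the \emph{slopes} are $\mu_i(V) = \sup\{t : \dim F^tV \geq i\}$ for $1 \leq i \leq \dim V$.
\end{definition}

A subspace $W \subset V$ is always given the saturated lattice $\scV \cap W$, with the restricted norm. The zero space has degree zero.

Fix line bundles $\scL_1,\hdots,\scL_r$ on $\X$. For $a \in \Z^r$, the space $V_a = H^0(X,L_a)$ is given the lattice $\scV_a = \pi_*\scL_a$, with the supremum norm in the arithmetic case.

\begin{lemma}\label{lem:basic} Let $V \neq 0$ be the space of a lattice.
\begin{enumerate}[(i)]
\item We have $|\deg V - \sum_i \mu_i(V)| \leq \dim V \cdot \log(2\dim V)$.
\item The slopes of the subspace $F^tV$ are those slopes of $V$ which are at least $t$.
\item We have $F^tV_a \cdot F^{t'}V_{a'} \subset F^{t+t'}V_{a+a'}$.
\end{enumerate}
\end{lemma}

\begin{proof} In the arithmetic case, $(i)$ is Minkowski's second theorem, while $(ii)$ and $(iii)$ are immediate. In the geometric case, the degree equals the sum of the slopes, and $(ii)$ is again immediate. Finally $(iii)$ holds because in characteristic zero the tensor product of semistable sheaves is semistable modulo torsion \cite[Theorem 3.1.4]{huybrechts-lehn}; this observation is due to Chen \cite{chen-polygons}. \end{proof}

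\begin{definition} In the arithmetic case, a linear form $\ell: V \to K$ has \emph{height at most $h$} if there is an integer $N \neq 0$ with $N\ell(\scV) \subset \Z$ and $\|N\ell\| \leq e^h$. In the geometric case, it has \emph{height at most $h$} if there is a divisor $N$ on $B$ with $\ell(\scV) \subset \scO_B(N)$ and $N.A^{n-1} \leq h$.

A subspace $U \subset V$ is \emph{defined in height $h$} if it is the common kernel of a collection of linear forms of height at most $h$.
\end{definition}

The next statement is a form of Siegel's lemma.

\begin{lemma}\label{lem:siegel} Suppose $U \subset V$ is defined in height $h$. Then for every subspace $W$ with $U \subset W \subset V$ we have
$$\deg U \geq \deg W - (h+1)(\dim W - \dim U).$$
If $U = 0$, then moreover all slopes of $V$ are at most $h$.
\end{lemma}

\begin{proof} Restriction to a subspace does not increase the height. By induction, we may thus assume for the first claim that $U$ is the kernel of a single non-zero form $\ell$ on $W$, of height at most $h$.

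In the geometric case, the quotient of the two lattices is a non-zero subsheaf of $\scO_B(N)$, so has degree at most $h$. In the arithmetic case, rescale $\ell$ so that it maps the lattice of $W$ onto $\Z$. Then $\|\ell\| \leq e^h$. By the Brunn-Minkowski inequality, the slice of the unit ball by $\{\ell = t\}$ has largest volume when $t=0$. Fubini's theorem therefore gives $e^{\deg W} \leq 2e^he^{\deg U}$.

Now let $U=0$. In the arithmetic case, each non-zero $\sigma \in \scV$ satisfies $1 \leq |N\ell(\sigma)| \leq e^h\|\sigma\|$ for one of the defining forms. In the geometric case, the maximal destabilising subsheaf has a non-zero map to one of the line bundles $\scO_B(N)$. \end{proof}

\subsection{Orders of vanishing} We next bound the height of the equations which express vanishing along a divisor. The estimates on Taylor coefficients are of a kind standard in the slope method \cite{bost}.

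\begin{proposition}\label{prop:vanishing} Let $Z \subset X$ be a prime divisor. There is a constant $C$ such that for all $a \in \Z^r$ and all $0 \leq m \leq \infty$, the subspace
$$\{\sigma \in V_a : \ord_Z \sigma \geq m\} \subset V_a$$
is defined in height $C(|a|+1)$.
\end{proposition}

\begin{proof} Since $X$ is normal, there is a closed point $x \in Z$ at which both $X$ and $Z$ are smooth. Let $K'$ be its residue field. Choose a regular system of parameters $z_1,\hdots,z_d$ at $x$, with $z_1$ an equation for $Z$, and frames $\epsilon_i$ for the $L_i$ near $x$. Each $\sigma \in V_a$ has an expansion
$$\frac{\sigma}{\epsilon_1^{a_1}\cdots\epsilon_r^{a_r}} = \sum_{\alpha} c_{\alpha}(\sigma)z^{\alpha} \in K'[[z_1,\hdots,z_d]].$$

We first show that only coefficients with $|\alpha| \leq C|a|$ are needed. For this we may replace $X$ by a resolution which is an isomorphism near $x$. Let $H$ be very ample on it. Suppose $\sigma \neq 0$ and set $i = \ord_Z\sigma$. Then $i\, Z.H^{d-1} \leq L_a.H^{d-1}$, so $i \leq C|a|$. The section $\sigma$ induces a non-zero section of $(L_a - iZ)|_Z$. Its order of vanishing at $x$ is zero if $d=1$, and otherwise is at most $(L_a - iZ).Z.H^{d-2} \leq C|a|$. Hence $c_{\alpha}(\sigma) \neq 0$ for some $\alpha$ with $\alpha_1 = i$ and $|\alpha| \leq C|a|$. It follows that our subspace is the common kernel of the forms
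\begin{equation}\label{eq:forms} \sigma \mapsto \tr_{K'/K}(\lambda c_{\alpha}(\sigma)), \qquad \alpha_1<m, \quad |\alpha| \leq C|a|, \end{equation}
where $\lambda$ runs through a fixed basis of $K'$ over $K$.

We bound these forms place by place. A place $v$ is a point of codimension one in $B$, or the place $\infty$ in the arithmetic case. Let $\C_v$ be the completion of an algebraic closure of $K_v$. Each $L_i$ has a continuous norm over $X(\C_v)$, given by the model $\scL_i$ if $v \neq \infty$ and by the hermitian metric otherwise. Call $\sigma$ \emph{$v$-small} if it lies in the stalk of $\scV_a$ at $v$, or for $v = \infty$ in the unit ball. Such a section has norm at most one at every point of $X(\C_v)$.

We claim that there are constants $\rho_v \geq 1$, all but finitely many equal to one, such that
\begin{equation}\label{eq:cauchy} |c_{\alpha}(\sigma)|_v \leq \rho_v^{|a|+|\alpha|} \end{equation}
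for all $a$ and $\alpha$, all $v$-small $\sigma$, and all $K$-embeddings $K' \to \C_v$. Choose an affine neighbourhood $\scU \subset \X$ of $x$ on which the $\epsilon_i$ are frames and $z: \scU \to \mathbb{A}^d_B$ is \'etale. For all but finitely many $v$, each of the points of $X(\C_v)$ over $x$ extends to an $\scO_{\C_v}$-point of $\scU$. By \'etaleness this lifts to an $\scO_{\C_v}[[z]]$-point. The coefficients $c_{\alpha}(\sigma)$ are then integral, which is \eqref{eq:cauchy} with $\rho_v=1$. At each remaining place, the inverse function theorem shows that for $\rho_v$ large, $z$ identifies a neighbourhood of the point with the closed polydisc of radius $\rho_v^{-1}$. We may assume that $|\epsilon_i|^{\pm 1} \leq \rho_v$ there. Then \eqref{eq:cauchy} is Cauchy's inequality.

After enlarging finitely many of the $\rho_v$, each form in \eqref{eq:forms} is bounded by $\rho_v^{|a|+|\alpha|+1}$ on $v$-small sections. Clearing denominators at these finitely many places shows that its height is at most $C(|a|+|\alpha|+1)$, as required. \end{proof}

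Taking $m = \infty$ and applying Lemma \ref{lem:siegel} recovers the familiar upper bound on the slopes.

\begin{corollary}\label{cor:upper} All slopes of $V_a$ are at most $C(|a|+1)$. \end{corollary}

\subsection{Division by a section} The following is the estimate we shall use. Comparisons of this kind, between a line bundle and its twist by an effective divisor, are central to the work of Yuan and Moriwaki \cite{yuan-big, moriwaki}. What matters for us is that the intermediate space $W$ is arbitrary.

\begin{proposition}\label{prop:division} Fix $b \in \Z^r$ and a non-zero $s \in V_b$. There is a constant $C$, and for each $\delta>0$ a constant $C_{\delta}$, with the following property. For all $a \in \Z^r$, all $j \geq 0$ and all subspaces $W$ with $s^jV_a \subset W \subset V_{a+jb}$, we have
\begin{align*}\deg V_a \geq \deg W &- C(|a+jb|+1)(\dim W - \dim V_a) \\ &- (\delta|a| + C_{\delta}j)\dim V_a.\end{align*}
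In the geometric case one may take $\delta = 0$.
\end{proposition}

\begin{proof} Let $U = s^jV_a$, with the lattice $\scU$ induced from $\scV_{a+jb}$. By normality of $X$, a section lies in $U$ if and only if it vanishes to order at least $j\ord_Z s$ along each of the finitely many components $Z$ of $\divi(s)$. Proposition \ref{prop:vanishing} and Lemma \ref{lem:siegel} give
$$\deg U \geq \deg W - C(|a+jb|+1)(\dim W - \dim V_a).$$
So it remains to prove
\begin{equation}\label{eq:compare} \deg V_a \geq \deg U - (\delta|a| + C_{\delta}j)\dim V_a. \end{equation}

View $s$ as a rational section of $\scL_b$. In the geometric case, choose an effective divisor $N$ on $B$ such that $\pi^*N$ dominates the vertical part of $\divi(s)$. Suppose $\sigma \in V_a$ and $s^j\sigma$ is regular over an open subset of $B$. As $\sigma$ has no horizontal poles, $\divi(\sigma) + j\pi^*N$ is effective over this subset. Since $\X$ is normal, $s^{-j}\scU$ is therefore a subsheaf of $\scV_a(jN)$. The two sheaves have the same rank, which proves \eqref{eq:compare} with $\delta=0$.

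In the arithmetic case, the same argument gives a positive integer $N$ with $N^js^{-j}\scU \subset \scV_a$. Comparing volumes of unit balls, \eqref{eq:compare} follows once we show that
\begin{equation}\label{eq:sup} \|\sigma\| \leq e^{\delta|a| + C_{\delta}j}\|s^j\sigma\| \end{equation}
for all $\sigma \in V_a \otimes \R$. We may check this on a resolution of $X(\C)$, on no component of which $s$ vanishes identically. Each point has a coordinate neighbourhood on which every $L_i$ has a holomorphic frame of norm between $e^{-\delta/2}$ and $e^{\delta/2}$. Choose the coordinates $(z_1,z')$ so that $s$ is not identically zero on the $z_1$-axis. Then for suitable small $\rho,\rho'>0$, the section $s$ has no zero on the compact set $\Sigma = \{|z_1| = \rho,\ |z'| \leq \rho'\}$. On the open set $\{|z_1|<\rho,\ |z'|<\rho'\}$, the maximum principle in $z_1$ gives
$$|\sigma| \leq e^{\delta|a|}\sup_{\Sigma}|\sigma| \leq e^{\delta|a|}\left(\inf_{\Sigma}|s|\right)^{-j}\|s^j\sigma\|.$$
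Finitely many such open sets cover the resolution, and \eqref{eq:sup} follows. \end{proof}

\section{The smallest slope}\label{sec:examples}

Here we prove Theorem \ref{thm:examples}; this Section is not needed for the other results. The examples are projectivisations of split bundles, a construction familiar from work of Cutkosky \cite{cutkosky-zariski}.

\subsection{Fibrations over an elliptic curve} Let $B$ be a complex elliptic curve, and let $p: S = B \times B \to B$ be the first projection. Denote by $f = \{0\} \times B$ a fibre, by $o = B \times \{0\}$ the zero section and by $\Delta$ the diagonal. The Poincar\'e divisor $P = \Delta - o - f$ satisfies $P.o = P.f = 0$ and $P^2=-2$. Set
$$\scE_{i,j} = p_*\scO_S(io+jP).$$
Note that $\scE_{0,j} = 0$ for $j \neq 0$.

\begin{lemma}\label{lem:elliptic} For $i \geq 1$, the bundle $\scE_{i,j}$ is semistable, of rank $i$ and degree $-j^2$. \end{lemma}

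\begin{proof} The higher direct image vanishes and $B$ has genus one, so the degree is $\chi(S,io+jP) = (io+jP)^2/2 = -j^2$.

Pull back by multiplication by $i$ on the base. On the fibre over $b$, our divisor becomes $i[0] + j([ib]-[0])$, which is linearly equivalent to $i[jb]$. Up to a line bundle from the base, the pullback is therefore $\scO_S(i\Gamma)$, where $\Gamma$ is the graph of multiplication by $j$. An automorphism of $S$ over $B$ takes $\Gamma$ to $o$. Thus the pullback of $\scE_{i,j}$ is a direct sum of copies of one line bundle, and $\scE_{i,j}$ is semistable. \end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples} $(i)$] Let $\X = \pr(\scO_S(o) \oplus \scO_S(P))$ and $\scL = \scO(1)$. On each fibre over $B$, this line bundle is nef with self-intersection one. We have
$$\pi_*(k\scL) = \bigoplus_{i=1}^k \scE_{i,k-i}.$$
The slopes are thus the numbers $-(k-i)^2/i$, with multiplicity $i$, and the smallest is $-(k-1)^2$. The measure $\eta$ is the pushforward of $2u\,du$ on $(0,1]$ under $u \mapsto -(1-u)^2/u$. Its second moment is $\int_0^1 2(1-u)^4u^{-1}du = \infty$. \end{proof}

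The filtration $F$ is \emph{finitely generated} if there is a $k_0$ such that each $F^tV_k$ with $k \geq 1$ is spanned by products $\sigma_1\cdots\sigma_l$, where $\sigma_i \in F^{t_i}V_{k_i}$, $1 \leq k_i \leq k_0$ and $\sum t_i \geq t$.

\begin{proof}[Proof of Theorem \ref{thm:examples} $(iii)$] Let $\X = \pr(\scO_S(o) \oplus \scO_S(o+P))$ and $\scL = \scO(1)$, which is relatively ample over $B$. Now
$$\pi_*(k\scL) = \bigoplus_{j=0}^k \scE_{k,j},$$
so the slopes of $V_k$ are the numbers $-j^2/k$. Suppose the filtration is generated in degrees at most $k_0$, and let $k>k_0$. In these degrees every slope is either zero or at most $-1/k_0$. Hence in a non-zero product as above with $\sum t_i \geq -1/k$, every factor lies in $F^0$. This gives $F^{-1/k}V_k = F^0V_k$, which is false as $-1/k$ is a slope of $V_k$. \end{proof}

\subsection{An arithmetic example} The role of the diagonal is now played by a point of infinite order.

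\begin{proof}[Proof of Theorem \ref{thm:examples} $(ii)$] Let $E$ be an elliptic curve over $\Q$ with a rational point $x$ of infinite order, and let $\scE$ be a regular projective model. Extend $\scO_E([0])$ and $\scO_E([x]-[0])$ to line bundles $\scA$ and $\scP$ on $\scE$ with smooth metrics. Let $\X = \pr(\scA \oplus \scP)$, and give $\scL = \scO(1)$ the induced Fubini-Study metric. As before $L$ is nef and big, and
$$\scV_k = \bigoplus_{i=1}^k H^0(\scE, i\scA + (k-i)\scP).$$
This is the weight decomposition for an isometric circle action, so the projections onto the summands do not increase the norm.

Set $t = \mu_{\min}(V_k)$. The vectors of $\scV_k$ of norm at most $e^{-t}$ span $V_k$, so one of them has a non-zero component $\sigma \in H^0(\scE,\scA+(k-1)\scP)$. Evaluating at points of the fibres where the two unitary coordinates have equal modulus, we see that $\sup_{E(\C)}|\sigma| \leq 2^{k/2}e^{-t}$. On the generic fibre, the divisor of $\sigma$ is the point $(k-1)x$.

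Let $\scH$ be a very ample line bundle on $\scE$ with a Fubini-Study metric, so that effective cycles have non-negative height $h_{\scH}$. The formula for the height of a divisor \cite{BGS} gives
\begin{align*} h_{\scH}((k-1)x) \leq h_{\scH}(\divi \sigma) &= \scH.(\scA+(k-1)\scP) + \int_{E(\C)}\log|\sigma|\,c_1(\scH) \\ &\leq Ck - t\deg(\scH|_E).\end{align*}
The left hand side grows quadratically in $k$, since $x$ has positive N\'eron-Tate height. Hence $t \leq -ck^2$ for $k \gg 0$. \end{proof}

\begin{remark}\label{rmk:boundary} The $\chi$-volume is not continuous up to the boundary of the big cone. On $S \to B$, Lemma \ref{lem:elliptic} gives $\vol_{\chi}(P+\epsilon o) = -2$ for all rational $\epsilon>0$, whereas $\vol_{\chi}(P) = 0$.

The same happens on $\scE$. After passing to a multiple, choose the extension $\scP$ to have a flat metric and degree zero on all vertical curves. Then $\scP^2<0$ by the arithmetic Hodge index theorem \cite{faltings}. The arithmetic Hilbert-Samuel theorem \cite{zhang} gives $\vol_{\chi}(\scP+\epsilon\scH) = (\scP+\epsilon\scH)^2$, which does not tend to $\vol_{\chi}(\scP)=0$.
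\end{remark}

\section{Almost finite generation}\label{sec:generation}

The goal of this Section is to prove that section rings are always close to being finitely generated, in the following sense. Only the generic fibre is involved.

\begin{definition} A graded $K$-algebra $R = \bigoplus_{k \geq 0}R_k$ without zero divisors is \emph{almost finitely generated} if there is a non-zero homogeneous $s \in R$ of positive degree with the following property. For every integer $q \geq 1$ there is a subalgebra $R' \subset R$, generated by finitely many homogeneous elements of positive degree, such that
$$s^{\lceil k/q \rceil}R_k \subset R' \qquad \textrm{for all } k \geq 1.$$
\end{definition}

It is essential that $s$ is independent of $q$.

\begin{theorem}\label{thm:afg} If $\kappa \geq 0$, the ring $R = \bigoplus_{k \geq 0} H^0(X,kL)$ is almost finitely generated. \end{theorem}

We may replace $K$ by its finite extension $R_0$, since generators over $R_0$ can be multiplied by a basis of $R_0$ over $K$. For the rest of this Section we thus assume that $X$ is geometrically integral.

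\subsection{Big line bundles} Suppose first that $X$ is smooth and $L$ is big. We use the asymptotic multiplier ideals $\J_k = \J(\|kL\|)$, in the manner of Demailly-Ein-Lazarsfeld's proof of Fujita's approximation theorem \cite{DEL}. They are non-zero ideal sheaves, with the following properties.

\begin{theorem}[{\cite{DEL}, \cite[Sections 11.1 and 11.2]{lazarsfeld}}]\label{thm:multiplier} Let $H$ be very ample, and set $G = K_X + (d+1)H$. Then for all $k,q,l \geq 1$:
\begin{enumerate}[(i)]
\item $H^0(X,kL) = H^0(X,\scO_X(kL) \otimes \J_k)$;
\item $\J_{k+1} \subset \J_k$ and $\J_{ql} \subset \J_q^l$;
\item $\scO_X(G+qL) \otimes \J_q$ is globally generated.
\end{enumerate}
\end{theorem}

These results are usually stated over $\C$. They hold over $K$, since $K$ embeds in $\C$ and multiplier ideals commute with extension of the ground field.

\begin{proposition}\label{prop:big} Theorem \ref{thm:afg} holds when $X$ is smooth and $L$ is big. \end{proposition}

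\begin{proof} Take $H$ so positive that $G$ has a non-zero section $g$. By Kodaira's lemma, there is a $p \geq 1$ such that $pL-G$ has a non-zero section $g'$. We set $s = gg' \in R_p$.

Fix $q$, and let $\nu: Y \to X$ be a resolution with $\J_q \cdot \scO_Y = \scO_Y(-E)$. The line bundle
$$M = \nu^*(G+qL) - E$$
is globally generated by Theorem \ref{thm:multiplier} $(iii)$. Pushing forward to $\pr(H^0(Y,M))$ and applying Serre's finiteness theorem, we see that
$$T = \bigoplus_{i=0}^{q-1}\ \bigoplus_{l \geq 0} H^0(Y, lM + i\nu^*L)$$
is a finitely generated module over $\Sym H^0(Y,M)$. Define $\iota: T \to R$ on each summand to be the composition
$$H^0(Y,lM+i\nu^*L) \subset H^0(X,lG+(ql+i)L) \xrightarrow{\ (g')^l\ } R_{(p+q)l+i}.$$
This is compatible with multiplication by $H^0(Y,M)$. Let $R'$ be generated by $s$, by $\iota(H^0(Y,M))$, and by the images of finitely many homogeneous generators of $T$. Then $\iota(T) \subset R'$.

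Now let $\sigma \in R_k$, and write $k = ql+i$ with $0 \leq i<q$. By Theorem \ref{thm:multiplier} $(i)$ and $(ii)$, the section $\sigma$ vanishes along $\J_q^l$. Hence $g^l\sigma \in H^0(Y,lM+i\nu^*L)$, and
$$s^l\sigma = \iota(g^l\sigma) \in R'.$$
Since $l \leq \lceil k/q\rceil$ and $s \in R'$, this proves the result. \end{proof}

\subsection{Arbitrary Iitaka dimension} The general case reduces to the big case in two steps. We write $R^{(m)} = \bigoplus_k R_{mk}$, graded by $k$.

\begin{lemma}\label{lem:veronese} If $R^{(m)}$ is almost finitely generated for some $m \geq 1$, then so is $R$. \end{lemma}

\begin{proof} Let $s_0 \in R^{(m)}$ be as in the definition. Consider those residue classes $i$ modulo $m$ which contain some $k \geq 1$ with $R_k \neq 0$. For each of them, a suitable power of a non-zero element of $R_k$ gives an element $u_i \neq 0$ of positive degree congruent to $-i$. Set $u = \prod u_i$ and $s = s_0u$.

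Given $q$, let $R'' \subset R^{(m)}$ be the subalgebra associated to $q' = q(1+\deg u)$. Let $R'$ be generated by $R''$, $s_0$ and the $u_i$. If $k \geq 1$ has residue $i$, then $u_iR_k \subset R_{mk'}$ with $k' \leq k(1+\deg u)$. Thus $j' = \lceil k'/q' \rceil$ is at most $j = \lceil k/q\rceil$, and
$$s^jR_k = s_0^{j-j'}\cdot\frac{u^j}{u_i}\cdot s_0^{j'}u_iR_k \subset R',$$
since $u^j/u_i$ is a monomial in the chosen elements. \end{proof}

The second step is a standard use of equidimensional models of the Iitaka fibration, as in \cite{nakayama}.

\begin{lemma}\label{lem:iitaka} If $\kappa \geq 1$, then some $R^{(m)}$ is the section ring of a big line bundle on a smooth projective variety over $K$. \end{lemma}

\begin{proof} Replacing $L$ by a multiple, we may assume $L = \scO_X(D_0)$ with $D_0$ effective. Then $R_k$ is the space of rational functions $\phi$ with $\divi(\phi)+kD_0 \geq 0$. Let $Z$ be a smooth projective model of the subfield of $K(X)$ generated by all of these functions.

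Flatten the graph of $X \dashrightarrow Z$ \cite{raynaud-gruson}, pull back to a resolution of the new base, and normalise. This does not change $R$, and allows us to assume that there is an equidimensional surjective morphism $f: X \to Z$, with $X$ normal and $Z$ smooth. Each prime divisor $Q \subset X$ then maps either onto $Z$ or onto a prime divisor of $Z$. Define an effective $\Q$-divisor on $Z$ by
$$D = \sum_{P} \left(\min_{f(Q) = P}\frac{\ord_Q D_0}{\ord_Q f^*P}\right) P,$$
where only finitely many of the prime divisors $P$ contribute. For $\phi \in K(Z)$, the condition $\divi(f^*\phi)+kD_0 \geq 0$ is automatic along divisors dominating $Z$, so is equivalent to $\divi(\phi)+kD \geq 0$. Hence $R_k = H^0(Z,\lfloor kD \rfloor)$. These spaces generate $K(Z)$, so $D$ is big, and we choose $m$ such that $mD$ is integral. \end{proof}

\begin{proof}[Proof of Theorem \ref{thm:afg}] If $\kappa = 0$, some $R^{(m)}$ is a polynomial ring in one variable. If $\kappa \geq 1$, some $R^{(m)}$ is almost finitely generated by Lemma \ref{lem:iitaka} and Proposition \ref{prop:big}. In both cases Lemma \ref{lem:veronese} applies. \end{proof}

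\section{Existence of the $\chi$-volume}\label{sec:existence}

We return to the setting of Section \ref{sec:setup}, with a single line bundle $\scL$ such that $\kappa \geq 0$. Fix a section $s \in V_p$ given by Theorem \ref{thm:afg}, and note that $e$ divides $p$. We use that Theorem only through the following consequence.

\begin{lemma}\label{lem:absorb} For each $q \geq 1$, the following holds for all sufficiently large $c$. For every $k \geq 1$, setting $j = \lceil k/q \rceil$ and $m = k+pj$, we have
$$s^jV_k \subset F^{-cm}V_m.$$
\end{lemma}

\begin{proof} Take $c$ so large that each of the finitely many generators of $R'$, of degree $l$ say, lies in $F^{-cl}V_l$. By Lemma \ref{lem:basic} $(iii)$, we then have $R'_m \subset F^{-cm}V_m$ for all $m \geq 1$. \end{proof}

\subsection{The limit measure} For completeness we construct $\eta$ in the generality we need, following Boucksom-Chen \cite{boucksom-chen}. The input is the following result, due to Kaveh-Khovanskii over algebraically closed fields and to Cutkosky in general.

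\begin{theorem}[\cite{kaveh-khovanskii, cutkosky-limits}]\label{thm:KK} Let $R'$ be a graded $K$-subalgebra of $\bigoplus_k V_k$ which is non-zero in some positive degree. Let $\kappa'+1$ be its transcendence degree over $K$, and let $e' = \gcd\{k>0 : R'_k \neq 0\}$. Then $\dim R'_k/k^{\kappa'}$ has a finite positive limit along the multiples of $e'$. \end{theorem}

From now on all limits in $k$ are taken along multiples of $e$. In particular $N_k/k^{\kappa}$ has a positive limit. With $m$ as in Lemma \ref{lem:absorb} and $q$ fixed, it follows that
\begin{equation}\label{eq:ratios} \frac{m}{k} \to \theta, \qquad \frac{N_m}{N_k} \to \theta^{\kappa}, \qquad \textrm{where } \theta = 1+\frac{p}{q}. \end{equation}

\begin{lemma}\label{lem:weak} The $\eta_k$ are supported in a fixed half-line $(-\infty,\tau]$, and converge weakly to a probability measure $\eta$. \end{lemma}

\begin{proof} The number $\tau = \sup_k \mu_1(V_k)/k$ is finite by Corollary \ref{cor:upper}. For $t<\tau$, consider the graded algebra $R^t = K \oplus \bigoplus_{k \geq 1}F^{tk}V_k$. Choose a non-zero $u \in F^{t'l}V_l$ with $t'>t$ and $l \geq 1$. For any $\sigma \in V_k$, we have $u^i\sigma \in R^t$ for all $i \gg 0$. Thus $R^t$ has the same exponent and transcendence degree as the full section ring. By Theorem \ref{thm:KK}, the limit
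$$\psi(t) = \lim_{k \to \infty}\eta_k([t,\infty)) = \lim_{k \to \infty}\frac{\dim F^{tk}V_k}{N_k}$$
exists for $t<\tau$, and it vanishes for $t>\tau$. It remains to see that $\psi(t) \to 1$ as $t \to -\infty$. But for each $q$, Lemma \ref{lem:absorb} and \eqref{eq:ratios} give $\psi(-c) \geq \theta^{-\kappa}$ for $c \gg 0$, and $\theta \to 1$ as $q \to \infty$. \end{proof}

\subsection{Convergence of the degree} We now combine Lemma \ref{lem:absorb} with Proposition \ref{prop:division}.

\begin{proof}[Proof of Theorem \ref{thm:main}] Set $I = \int t\,d\eta(t)$, which a priori lies in $[-\infty,\tau]$. Since $\log N_k = o(k)$, Lemma \ref{lem:basic} $(i)$ gives
$$\frac{\deg V_k}{kN_k} = \int_{\R} t\,d\eta_k(t) + o(1).$$
Bounding $t$ by $\max(t,-c)$, applying Lemma \ref{lem:weak} and letting $c \to \infty$ proves the upper bound \eqref{eq:easy}.

For the lower bound, fix $\delta>0$ and $q \geq 1$. Let $c>0$ be as in Lemma \ref{lem:absorb}, chosen so that $-c$ is not an atom of $\eta$. With $j$ and $m$ as in that Lemma, set
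$$W = F^{-cm}V_m,$$
so that $s^jV_k \subset W \subset V_m$. Proposition \ref{prop:division} gives
\begin{equation}\label{eq:key} \deg V_k \geq \deg W - C(m+1)(N_m - N_k) - (\delta k + C_{\delta}j)N_k. \end{equation}
Here $C$ depends only on $s$, and $C_{\delta}$ only on $s$ and $\delta$. In particular neither depends on $q$ or $c$.

The slopes of $W$ lie in $[-cm,\tau m]$, so its degree is determined by weak convergence. Indeed, by Lemma \ref{lem:basic} $(i)$ and $(ii)$,
$$\frac{\deg W}{mN_m} = \int_{[-c,\infty)}t\,d\eta_m(t) + o(1) \longrightarrow I_c := \int_{[-c,\infty)}t\,d\eta(t).$$
Dividing \eqref{eq:key} by $kN_k$ and using \eqref{eq:ratios}, we obtain
$$\liminf_{k \to \infty}\frac{\deg V_k}{kN_k} \geq \theta^{\kappa+1}I_c - C\theta(\theta^{\kappa}-1) - \delta - \frac{C_{\delta}}{q}.$$
The right hand side is finite, so \eqref{eq:easy} shows that $I>-\infty$. Since $c>0$ we have $I_c \geq I$, and hence
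$$\liminf_{k \to \infty}\frac{\deg V_k}{kN_k} \geq \theta^{\kappa+1}I - C\theta(\theta^{\kappa}-1) - \delta - \frac{C_{\delta}}{q}.$$
This no longer involves $c$. Letting first $q \to \infty$, so that $\theta \to 1$, and then $\delta \to 0$, the right hand side tends to $I$. Together with \eqref{eq:easy}, this proves the formula. The last claim follows as $N_k/k^{\kappa}$ converges. \end{proof}

\begin{proof}[Proof of Corollary \ref{cor:classes}] By Theorem \ref{thm:main}, the intersection of these classes with $A^{n-1}$ converges for every ample $A$. So it is enough to know that the linear forms $D \mapsto D.A^{n-1}$ span the dual of $N^1(B)_{\R}$. This is clear for $n=1$. For $n \geq 2$, suppose $D.A^{n-1}=0$ for all ample $A$. Differentiating this polynomial identity in the direction $D$ gives $D^2.A^{n-2}=0$, and so $D=0$ by the Hodge index theorem. \end{proof}

\subsection{Continuity} Proposition \ref{prop:division} only bounds the $\chi$-volume from one side. The other side comes from homogeneity, which is available now that the limit is known to exist.

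\begin{proof}[Proof of Theorem \ref{thm:volume}] If $L$ is big, then $\kappa = d$ and $e=1$, and $(i)$ follows from Theorem \ref{thm:main}. Otherwise that Theorem gives $\deg V_k = O(k^d)$, which also holds trivially when $V_k=0$. This proves $(i)$.

For $(ii)$, let $\Omega \subset \R^r$ be the open convex cone on which $L_a$ is big. For $a \in \Omega \cap \Q^r$ set
$$\chi(a) = \lim_{k \to \infty}\frac{\deg V_{ka}}{k^{d+1}}, \qquad v(a) = \lim_{k \to \infty}\frac{\dim V_{ka}}{k^d},$$
with $k$ sufficiently divisible. By $(i)$, the function $\chi$ is well defined and homogeneous of degree $d+1$. The function $v$ is Lipschitz on bounded sets \cite[Theorem 2.2.44]{lazarsfeld}.

Fix $a_0 \in \Omega$. Choose linearly independent $b_1,\hdots,b_r \in \Omega \cap \Z^r$ with $V_{b_i} \neq 0$, such that $a_0$ is interior to the cone they span. Write $a \leq a'$ if $a'-a$ lies in this cone. In what follows all points are rational and lie in a fixed bounded neighbourhood of $a_0$ in $\Omega$.

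For rational $t \geq 0$, apply Proposition \ref{prop:division} to a fixed section of $L_{b_i}$ and to the space $V_{ka}$, with $j=kt$ and $W = V_{k(a+tb_i)}$. Dividing by $k^{d+1}$ and passing to the limit gives
$$\chi(a) \geq \chi(a+tb_i) - C(v(a+tb_i)-v(a)) - (\delta|a|+C_{\delta}t)v(a).$$
We use this once for each $i$, and rescale $\delta$. Thus for every $\delta>0$ there is a $C_{\delta}$ such that, near $a_0$,
\begin{equation}\label{eq:monotone} \chi(a) \geq \chi(a') - \delta - C_{\delta}|a-a'| \qquad \textrm{whenever } a \leq a'. \end{equation}
All points close to $a_0$ lie between two fixed rational points for the order $\leq$, so \eqref{eq:monotone} shows that $\chi$ is bounded near $a_0$.

Now let $a$ and $a'$ be any two points close to $a_0$. Their coordinates in the basis $b_i$ are positive and bounded away from zero. So there is a rational $\lambda$ with $1 \leq \lambda \leq 1+C|a-a'|$ and $a \leq \lambda a'$. By \eqref{eq:monotone}, homogeneity and boundedness,
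$$\chi(a) \geq \lambda^{d+1}\chi(a') - \delta - C_{\delta}|a-\lambda a'| \geq \chi(a') - \delta - C_{\delta}|a-a'|.$$
Exchanging $a$ and $a'$ gives $|\chi(a)-\chi(a')| \leq \delta + C_{\delta}|a-a'|$. Hence $\chi$ is uniformly continuous on the rational points near $a_0$, and so extends continuously to $\Omega$. In the geometric case we may take $\delta=0$ throughout, which gives the Lipschitz bound. \end{proof}

\end{document}
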